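\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{a4wide}
\usepackage[hidelinks]{hyperref}

\def\Fraisse{Fra\"{\i}ss\'e}
\def\str#1{\mathbf{#1}}
\def\Emb{\mathop{\mathrm{Emb}}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof that universal $\omega$-edge-labeled hypergraphs have infinite big Ramsey degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hubi\v cka, Kone\v cn\'y, Todorcevic, and Zucker showed that, for every $u\geq 2$, pairs of vertices have infinite big Ramsey degree in countable universal $u$-uniform $\omega$-edge-labeled hypergraphs. We give a self-contained proof which consists of one explicit colouring and one application of the pigeonhole principle.
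\end{abstract}

\section{Introduction}

We write $\omega=\{0,1,2,\ldots\}$, and $\binom{A}{u}$ stands for the family of subsets of $A$ of size $u$. An \emph{$\omega$-edge-labeled $u$-uniform hypergraph} $\str{A}$ consists of an at most countable set $A$ of \emph{vertices} and a labeling $e_\str{A}\colon\binom{A}{u}\to\omega$. Once $u$ is fixed, we call such an object simply a \emph{hypergraph}. An \emph{embedding} $h\colon\str{A}\to\str{B}$ is an injection $A\to B$ that preserves all labels, and $\Emb(\str{A},\str{B})$ is the set of these embeddings. A subset of $B$ with the inherited labels is a \emph{substructure} of $\str{B}$. A hypergraph is \emph{universal} if all hypergraphs embed into it. The standard example is the \Fraisse{} limit $\str{R}^u_\omega$ of the class of finite hypergraphs~\cite{Fraisse}. It is moreover \emph{homogeneous}: its finite partial isomorphisms extend to automorphisms.

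Let $\str{H}$ be an infinite hypergraph and $\str{A}$ a finite one which embeds into it. The \emph{big Ramsey degree} of $\str{A}$ in $\str{H}$ is the least $D\in\omega$ such that, whenever $\Emb(\str{A},\str{H})$ is coloured with finitely many colours, there is a substructure $\str{C}$ of $\str{H}$, isomorphic to $\str{H}$, for which $\Emb(\str{A},\str{C})$ receives at most $D$ colours. If no such $D$ exists, the degree is \emph{infinite}.

With finitely many labels in place of $\omega$, the corresponding degrees are finite. For graphs see Sauer~\cite{Sauer} and Laflamme, Sauer, and Vuksanovic~\cite{LSV}, whose work builds on a method of Laver. The 3-uniform case is due to Balko, Chodounsk\'y, Hubi\v cka, Kone\v cn\'y, and Vena~\cite{Balko}, and the general case to Braunfeld, Chodounsk\'y, de Rancourt, Hubi\v cka, Kawach, and Kone\v cn\'y~\cite{Braunfeld}. The latter authors asked what happens for graphs with infinitely many labels~\cite[Questions~7.4 and~7.5]{Braunfeld}. Hubi\v cka, Kone\v cn\'y, Todorcevic, and Zucker~\cite[Theorem~1.1]{HKTZ} gave the answer for every uniformity, and it is their theorem that we reprove.

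\begin{theorem}\label{thm:main}
Let $u\geq 2$ and let $\str{H}$ be a universal $\omega$-edge-labeled $u$-uniform hypergraph, for instance $\str{H}=\str{R}^u_\omega$. Then every $\omega$-edge-labeled $u$-uniform hypergraph $\str{A}$ on two vertices has infinite big Ramsey degree in $\str{H}$.
\end{theorem}

Ma\v sulovi\'c and Tolji\'c~\cite{MT} have since used this theorem to show that Hall's universal group does not have finite big Ramsey degrees.

The argument sketched in~\cite{HKTZ} compresses the types of vertices into a finitely branching tree whose branching grows very fast. It colours a pair by the length of a walk through iterated meets in this tree, and then finds in each copy of $\str{R}^u_\omega$ an infinite configuration of vertices and nodes that realises all sufficiently large lengths. We take two ideas from that paper: to retain only a finite but rapidly growing amount of information about the labels, and to use this growth to make two types split at a prescribed level (the first step in the proof of~\cite[Theorem~3.2]{HKTZ}).

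What we add is that every set of $u-1$ vertices is given infinitely many levels, \emph{one for each colour}. The colour of a pair can then be read from the level at which its two types split, as in the classical colouring of pairs of sequences by their first difference. The walk, the infinite configuration, and the use of homogeneity all become unnecessary. The proof below relies on no outside result.

Our argument needs embeddings to preserve the labels themselves. It therefore does not settle Problem~1.3 of~\cite{HKTZ}, which concerns the reduct of $\str{R}^2_\omega$ that remembers only which edges have equal labels.

\section{Compressed types}

From now on, $u\geq 2$ and a universal hypergraph $\str{H}$ are fixed. The set $\binom{H}{u-1}\times\omega$ is countably infinite, so we can enumerate it as
\[
(S_0,k_0),\ (S_1,k_1),\ (S_2,k_2),\ \ldots
\]
Put $f(n)=2^{2^n}$. For every $n\in\omega$ we have
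\begin{equation}\label{eq:growth}
\prod_{m<n}f(m)=2^{2^n-1}<f(n).
\end{equation}

\begin{definition}[Compressed type]
The \emph{compressed type} of a vertex $v\in H$ is the sequence $t_v$ whose $n$-th entry $t_v(n)\in\{0,1,\ldots,f(n)-1\}$ is
\[
t_v(n)=
\begin{cases}
e_\str{H}(S_n\cup\{v\})\bmod f(n) & \text{if } v\notin S_n,\\
0 & \text{if } v\in S_n.
\end{cases}
\]
\end{definition}

\section{Persistent colouring of pairs}

\begin{definition}
Define $\chi\colon\binom{H}{2}\to\omega$ by $\chi(\{v,w\})=k_n$, where $n$ is least such that $t_v(n)\neq t_w(n)$. If $t_v=t_w$, put $\chi(\{v,w\})=0$.
\end{definition}

\begin{theorem}\label{thm:persistent}
Let $\str{C}$ be a universal substructure of $\str{H}$, let $\str{A}$ be a hypergraph on two vertices, and let $k\in\omega$. Then there is $h\in\Emb(\str{A},\str{C})$ with $\chi(h[A])=k$.
\end{theorem}

Theorem~\ref{thm:main} follows. Indeed, given $D\in\omega$, colour each $h\in\Emb(\str{A},\str{H})$ by $\chi(h[A])\bmod (D+1)$. Any substructure $\str{C}$ isomorphic to $\str{H}$ is universal, so all $D+1$ colours occur on $\Emb(\str{A},\str{C})$.

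\begin{proof}[Proof of Theorem~\ref{thm:persistent}]
Since $\str{C}$ is universal, it contains a set $S$ of $u-1$ vertices and distinct vertices $v_0,v_1,\ldots$ outside $S$ such that
\begin{enumerate}
\item $e_\str{H}(S\cup\{v_i\})=i$ for every $i\in\omega$, and
\item every pair $\{v_i,v_j\}$ with $i\neq j$ induces a copy of $\str{A}$.
\end{enumerate}
(For $u=2$ the second condition prescribes the labels of the edges $\{v_i,v_j\}$, none of which occurs in the first condition. For $u>2$ it holds automatically.)

Let $n$ be such that $(S_n,k_n)=(S,k)$. By~\eqref{eq:growth}, there are fewer than $f(n)$ possibilities for the first $n$ entries of a compressed type. Hence there are $i<j<f(n)$ with
\[
t_{v_i}(m)=t_{v_j}(m)\quad\text{for all } m<n.
\]
On the other hand, $t_{v_i}(n)=i\neq j=t_{v_j}(n)$. So $\{v_i,v_j\}$ is a copy of $\str{A}$ in $\str{C}$ of colour $k_n=k$.
\end{proof}

\begin{remark}
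The same colouring shows that every finite hypergraph $\str{B}$ with at least two vertices has infinite big Ramsey degree in $\str{H}$. Fix a two-vertex substructure $\str{A}$ of $\str{B}$ and colour $g\in\Emb(\str{B},\str{H})$ by $\chi(g[A])\bmod(D+1)$. A copy of $\str{H}$ contains a copy $\str{C}$ of $\str{R}^u_\omega$. By universality and homogeneity of $\str{C}$, each embedding $\str{A}\to\str{C}$ given by Theorem~\ref{thm:persistent} extends to an embedding $\str{B}\to\str{C}$, so all $D+1$ colours occur.
\end{remark}

\end{document}
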